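\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\prf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Lower bounds on the masses of compact pentaquarks with a single heavy antiquark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With parameters taken from ordinary hadrons, the chromomagnetic interaction (CMI) model predicts six stable $qqqq\bar Q$ pentaquarks. We prove that this choice of parameters omits a positive energy, and we bound that energy in nonrelativistic quark models with arbitrary two-body color-exchange potentials. For equal light-quark masses it is at least one half of the $1P$--$1S$ splitting of the heavy meson, and the constant cannot be raised to $0.55$. If the CMI level spacings are retained, all six candidates move more than 130 MeV above threshold. For compact states, whose spatial wave functions are symmetric in the four quarks, we dispense with this assumption and treat the hyperfine force to all orders. With the quark masses and hyperfine force of the AL1 model, no compact state of any flavor is stable. This holds for every flavor-independent central potential that gives meson splittings of at least 330 MeV, including that of AL1. Hadronic molecules are not excluded.
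\end{abstract}
\maketitle

\section{Introduction}

In 1987, Gignoux, Silvestre-Brac and Richard \cite{GSR} and Lipkin \cite{Lipkin} noticed that four light quarks in a flavor triplet have twice the chromomagnetic attraction of a nucleon. Together with a heavy antiquark, they might therefore form a manifestly exotic baryon that is stable against strong decay. Searches by E791 \cite{E791} and LHCb \cite{LHCb} found no signal.

After the observation of the $X(2900)$, An, Chen and Liu \cite{ACL} calculated the ground-state $qqqq\bar Q$ spectrum ($Q=c,b$; $q=n,s$; $n=u,d$) in an extended CMI model. They obtained six stable candidates, between 5 and 76 MeV below their $S$-wave thresholds. Their parameters were fitted to mesons and baryons, and they expected this to underestimate the masses slightly.

Dynamical studies are less favorable. Flavor breaking and weaker short-range correlations reduce the attraction \cite{Fleck}. It is also known that a compact multiquark has more kinetic energy than two free hadrons \cite{Elusive,Park}. Richard, Valcarce and Vijande \cite{RVV} found no bound strange pentaquark in a five-body calculation with the AL1 potential \cite{AL1}. Most recently, Wang \textit{et al.} \cite{Wang} applied neural-network Monte Carlo methods to the compact nonstrange states of AL1 and found them 261--662 MeV above threshold. Lattice QCD finds no $S$-wave $\bar DN$ bound state \cite{HAL}.

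The five-body calculations concern particular potentials. Being variational, they give upper bounds on the mass, whereas a proof of instability needs a lower bound. Here we derive lower bounds in which the central potential enters only through ordinary hadron masses. We use two established ideas: the Hall--Post decomposition of the kinetic energy \cite{HP,HPrev}, and the Bertlmann--Martin relation between kinetic energy and orbital excitation \cite{BM}. We arrange the first so that the baryon stays intact, and we extend the second to a finite change of the reduced mass.

Section~\ref{model} defines the model and proves the general bounds. Section~\ref{results} applies them to each flavor sector, and Sec.~\ref{concl} summarizes. The color-spin algebra and the estimates for AL1 are in the Appendixes.

\section{The potential model and the CMI parameters}\label{model}

\subsection{Hamiltonian}

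Label the quarks $1,\dots,4$ and the antiquark 5. Let $\bm z_i=\bm r_i-\bm r_5$, $\bm p_i=-i\nabla_{\bm z_i}$ and $\bm P=\sum_{i\le4}\bm p_i=-\bm p_5$. In the rest frame,
\begin{align}
H={}&\sum_{i=1}^5 m_i+T\nonumber\\
&-\frac3{16}\sum_{i<j}\lambda_i\!\cdot\!\lambda_j\,[V_{ij}(r_{ij})+\sigma_i\!\cdot\!\sigma_jW_{ij}(r_{ij})],\label{H}
\end{align}
where $T=\sum_{i\le5}\bm p_i^2/2m_i$ and $\lambda_5$ stands for $-\lambda^*$. The potentials are locally integrable, $W_{ij}\ge0$, and $m_n\le m_s\le m_Q$. On color singlets,
\begin{equation}
\sum_{i<j\le4}\lambda_i\!\cdot\!\lambda_j=-8,\qquad \sum_{i\le4}\lambda_i\!\cdot\!\lambda_5=-\frac{16}3 .\label{color}
\end{equation}

The same interaction defines the masses of a baryon $\cB$ and a meson $\cM$. By $M_\cB$ and $M_\cM$ we mean the lowest energies, assumed finite, at given flavor, isospin and quark spin. The meson potential is $V+gW$, with $g=-3$ for a pseudoscalar and $g=1$ for a vector. Let $M_{1P}$ be the lowest spin-singlet $P$-wave mass of the same flavor, and put
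\begin{equation}
\omega=M_{1P}-M_\cM .
\end{equation}
Since $W\ge0$, the $P$-wave level is at least $M_{1P}$ for all $g\ge-3$. As usual for inequalities between quadratic forms, we work with smooth wave functions of compact support.

The CMI model describes product states $\psi\chi$, where $\chi$ carries color, spin and isospin and the spatial function $\psi$ is symmetric in identical quarks. The energy of such a state is exactly $\av{\chi|H_{\rm CMI}[\psi]|\chi}$, with
\begin{gather}
H_{\rm CMI}[\psi]=\sum_i m_i^0-\sum_{i<j}\lambda_i\!\cdot\!\lambda_j\,(A_{ij}+v_{ij}\,\sigma_i\!\cdot\!\sigma_j),\label{CMI}\\
m_i^0=m_i+\av{\bm p_i^2}_\psi/2m_i,\nonumber\\
A_{ij}=\tfrac3{16}\av{V_{ij}}_\psi,\qquad v_{ij}=\tfrac3{16}\av{W_{ij}}_\psi .\nonumber
\end{gather}
This has the form of the Hamiltonian of Ref.~\cite{ACL}. We ask which values its parameters can take.

\subsection{Two inequalities}

For a normalized $\psi$, let $[\,\cdot\,]_i$ denote integration over the three $\bm z_j$ with $j\ne i$, followed by the average over the directions of $\bm z_i$. Put $\rho_i=[\,|\psi|^2]_i$. Then $\phi_i=\sqrt{\rho_i}$ is a normalized two-body $S$-wave function. The first lemma is a variant of the Hoffmann-Ostenhof inequality \cite{HO}.

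\stm{Lemma 1.} \textit{If $\bm K=\sum_{j\le4}c_j\bm p_j$ with real $c_j$, then $\av{\bm K^2}_\psi\ge c_i^2\av{\bm p^2}_{\phi_i}$.}

\prf Derivatives with respect to the other coordinates integrate to zero, so $c_i\rho_i'=2\,{\rm Re}\,[\psi^*\,\hat{\bm z}_i\!\cdot i\bm K\psi]_i$. The Schwarz inequality gives $c_i^2\phi_i'^2\le[\,|\bm K\psi|^2]_i$. Now integrate over $\bm z_i$. \eop

The second lemma converts extra kinetic energy into a mass shift. Define
\begin{equation}
f(\eta)=\frac{12\eta(8+\eta)}{128+48\eta+19\eta^2},\qquad 0<\eta\le1,
\end{equation}
and $f(\eta)=f(1)=36/65$ for $\eta>1$. This function is nondecreasing, and $f(\sqrt3/2)>1/2$.

\stm{Lemma 2.} \textit{Let $h=\bm p^2/2\mu+U(r)$ have lowest $S$- and $P$-wave energies $E_S$ and $E_P$. For every real normalized radial $\phi$ and every $\eta>0$,}
\begin{equation}
\av{h+\eta\,\bm p^2/2\mu}_\phi\ge E_S+f(\eta)(E_P-E_S).\label{gap}
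\end{equation}

\prf It suffices to take $\eta\le1$ and $E_P>E_S$. Put $e=3/(8+\eta)$. Choose units of energy and length in which $2\mu=1$ and
\[
\Omega\equiv E_P-E_S=\frac{12}{f(\eta)}=\frac{16}\eta+4+5\eta e .
\]
Let $\alpha=2\arctan r$ for $r\le1$ and $\alpha=\pi/2$ for $r>1$. Apply the variational principle to the $S$ wave $\phi\cos\alpha$ and to the three $P$ waves $\hat r_k\,\phi\sin\alpha$. Adding the four inequalities gives
\[
\av h_\phi-E_S\ge\av{\Omega\sin^2\alpha-\alpha'^2-2r^{-2}\sin^2\alpha}_\phi .
\]
For a continuous, piecewise smooth $G(r)$, the inequality $\int(\phi'+G\phi)^2d^3r\ge0$ gives $\av{\bm p^2}_\phi\ge\av{G'+2G/r-G^2}_\phi$. Hence Eq.~(\ref{gap}) follows if
\[
F=\Omega\sin^2\alpha-\alpha'^2-\frac{2\sin^2\alpha}{r^2}+\eta\Big(G'+\frac{2G}r-G^2\Big)
\]
is at least 12 everywhere. With $\xi=\cos\alpha$ and $\kappa=3/\eta-e>0$, take
\[
G=\begin{cases}[4/\eta-e(1-\xi)]\sin\alpha,&r\le1,\\ \kappa+1/(\eta r),&r\ge1.\end{cases}
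\]
For $r<1$ we have $\alpha'=\sin\alpha/r=1+\xi$, and substitution gives
\begin{align*}
F={}&(1+\xi)(5+\xi)\\
&+(1-\xi^2)\{7-3\xi+\eta e(1-\xi)[1-e(1-\xi)]\}\\
\ge{}&12+3\xi(1-\xi)^2\ge12 .
\end{align*}
For $r>1$,
\[
F=\Omega-\eta\kappa^2-\frac{2(1-\eta)\kappa}r-\frac{1+1/\eta}{r^2}.
\]
This increases with $r$ from the value $12+\eta e(2-e)$ at $r=1$. \eop

The first term of $f=\frac34\eta-\frac3{16}\eta^2+\cdots$ is the Bertlmann--Martin inequality \cite{BM}. Both terms agree with the exact oscillator result $\frac32(\sqrt{1+\eta}-1)$.

\subsection{A constraint on the CMI parameters}

For each $i$, combine quark $i$ and the antiquark into a ground-state meson $\cM_i$, and the other quarks into a ground-state baryon $\cB_i$. Let $\Theta_i[\psi]$ be the expectation value of Eq.~(\ref{CMI}) in the color-spin state $\cB_i\otimes\cM_i$. It is the threshold that the CMI model would give with the parameters of the pentaquark. Write $m_L=\sum_{i\le4}m_i$, $x_i=m_i/m_L$, $\mu_i^{-1}=m_i^{-1}+m_Q^{-1}$ and
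\begin{equation}
t_i=\frac{x_i+m_i/m_Q}{1+m_i/m_Q},\qquad \eta_i=2\sqrt{t_i(1-t_i)} .\label{eta}
\end{equation}

\stm{Theorem 1.} \textit{Let $w_i\propto\sqrt{x_i(1-x_i)}$ with $\sum_iw_i=1$. For all potentials and every $\psi$ symmetric in identical quarks,}
\begin{equation}
\sum_{i=1}^4w_i\big(\Theta_i[\psi]-M_{\cB_i}-M_{\cM_i}\big)\ge\sum_{i=1}^4w_if(\eta_i)\,\omega_i .\label{thm1}
\end{equation}

\prf Interactions between two color singlets have zero expectation value. Let $T_i$ be the internal kinetic energy of $\cB_i$. When the remaining Jacobi coordinates are fixed, $\psi$ is a trial function for this baryon. Therefore
\begin{align}
\Theta_i[\psi]\ge{}&M_{\cB_i}+m_i+m_Q\nonumber\\
&+\av{V_{i5}+gW_{i5}}_{\phi_i}+\av{T-T_i}_\psi,\label{split}\\
T-T_i={}&\frac{\bm p_i^2}{2m_i}+\frac{(\bm P-\bm p_i)^2}{2(m_L-m_i)}+\frac{\bm P^2}{2m_Q}.\label{kin}
\end{align}
Put $\bm k_i=\bm p_i-x_i\bm P$, $\nu_i^2=m_Lx_i(1-x_i)$, $\beta^2=m_L^{-1}+m_Q^{-1}$ and $\bm K_i=\bm k_i/\nu_i+\beta\bm P$. Then
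\[
2(T-T_i)=\frac{\bm k_i^2}{\nu_i^2}+\beta^2\bm P^2=\bm K_i^2-\frac{2\beta}{\nu_i}\bm k_i\!\cdot\!\bm P .
\]
The last term drops out of the weighted sum, because $w_i\propto\nu_i$ and $\sum_i\bm k_i=0$. The coefficient of $\bm p_i$ in $\bm K_i$ is
\[
\frac{1-x_i}{\nu_i}+\beta=\frac{\sqrt{1-t_i}+\sqrt{t_i}}{\sqrt{\mu_i}}=\sqrt{\frac{1+\eta_i}{\mu_i}} .
\]
By Lemma 1, we may replace $\av{T-T_i}_\psi$ in the weighted sum by $(1+\eta_i)\av{\bm p^2/2\mu_i}_{\phi_i}$. Lemma 2 then gives Eq.~(\ref{thm1}). \eop

Parameters fitted to ordinary hadrons make the left side of Eq.~(\ref{thm1}) vanish, so no wave function realizes them. For equal light masses, $1/4\le t_i\le5/8$ and $\eta_i\ge\sqrt3/2$. The missing energy is then at least $\omega/2$.

\subsection{Compact states}

We now treat flavor as an internal quantum number and let $V_{qq}$ and $V_{q\bar Q}$ be independent of the light flavors. The masses and hyperfine potentials may break flavor symmetry. As in Ref.~\cite{Wang}, a state is called \textit{compact} if it has the form $\sum_a\psi_a\chi_a$, with every $\psi_a$ symmetric in the four quarks. The $\chi_a$ are orthonormal antisymmetric color-spin-flavor states. The $\psi_a$ are otherwise arbitrary, so configuration mixing, correlations and excitations are included.

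Matrix elements between symmetric functions do not depend on the quark labels. By Eq.~(\ref{color}), the kinetic and central terms are thus diagonal in $a$, and the central term acts as $\frac32V_{qq}(r_{12})+V_{q\bar Q}(z_4)$. The hyperfine term acts as the position-dependent matrix
\begin{align}
H_{\rm hf}={}&v_{nn}O_{nn}+v_{ns}O_{ns}+v_{ss}O_{ss}\nonumber\\
&+v_{n\bar Q}O_{n\bar Q}+v_{s\bar Q}O_{s\bar Q}.\label{hf}
\end{align}
Here each $O$ is the sum of $-\lambda_i\!\cdot\!\lambda_j\,\sigma_i\!\cdot\!\sigma_j$ over the pairs with the indicated flavors. The couplings are now the functions $v_{qq'}=\frac3{16}W_{qq'}(r_{12})$ and $v_{q\bar Q}=\frac3{16}W_{q\bar Q}(z_4)$.

The corresponding expressions for baryons are
\begin{gather*}
\epsilon_N=\epsilon_\Lambda=-8v_{nn},\quad \epsilon_\Delta=8v_{nn},\quad\epsilon_\Omega=8v_{ss},\\
\epsilon_\Sigma=\tfrac83v_{nn}-\tfrac{32}3v_{ns},\quad \epsilon_\Xi=\tfrac83v_{ss}-\tfrac{32}3v_{ns},
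\end{gather*}
and for mesons $\epsilon_\cM=\frac{16}3g\,v_{q\bar Q}$. We also allow $\cB$ and $\cM$ to be convex combinations of hadrons with the same quark content. Their $\epsilon$ and $M$ are then the weighted averages.

\stm{Theorem 2.} \textit{Consider a sector with the quark content of $\cB\cM$. Let $m_4$ be the mass of the light quark in $\cM$, and let $\bar m=m_L-m_4$. Suppose that at all positions}
\begin{equation}
H_{\rm hf}\ge\epsilon_\cB+\epsilon_\cM-X(r_{12})-Y(z_4),\label{hyp}
\end{equation}
\textit{where $X\le a_X+\frac12\gamma_X\bm p^2$ and $Y\le a_Y+\frac12\gamma_Y\bm p^2$ as operators in three dimensions. Define}
\begin{gather}
C_1=\frac1{m_4}+\frac1{\bar m}-\frac23\gamma_X,\qquad C_2=\frac1{m_4}+\frac9{\bar m}+\frac{16}{m_Q},\nonumber\\
1+\eta=\mu_4\Big[\tfrac1{16}\big(3\sqrt{C_1}+\sqrt{C_2}\big)^2-\gamma_Y\Big].\label{eta2}
\end{gather}
\textit{If $C_1\ge0$ and $\eta>0$, every compact state of the sector has energy}
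\begin{equation}
E\ge M_\cB+M_\cM+f(\eta)\,\omega-a_X-a_Y .\label{thm2}
\end{equation}
\textit{The right side of Eq.~(\ref{hyp}) may also be block diagonal, with different $\cB,\cM,X,Y$ on fixed orthogonal subspaces. The smallest of the resulting bounds then holds.}

\prf After Eq.~(\ref{hyp}) is used, the components $\psi_a$ decouple. A normalized component $\psi$ contributes $\Theta_4[\psi]-\av X-\av Y$, with $\Theta_4$ averaged in the case of a convex combination. Equation~(\ref{split}) applies to this average as well.

Put $\bm k=\bm p_4-\bm P/4$. The symmetry of $\psi$ gives $\av{\bm k\cdot\bm P}=0$ and $\av{(\bm p_1-\bm p_2)^2}=\frac83\av{\bm k^2}$. Since $(\bm p_1-\bm p_2)/2$ is conjugate to $\bm r_{12}$, we have $\av X\le a_X+\frac13\gamma_X\av{\bm k^2}$. Equation~(\ref{kin}) then gives
\[
\av{T-T_4-X}\ge\tfrac12\big\langle(\sqrt{C_1}\,\bm k+\tfrac14\sqrt{C_2}\,\bm P)^2\big\rangle-a_X .
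\]
The coefficient of $\bm p_4$ in the parentheses is $(3\sqrt{C_1}+\sqrt{C_2})/4$. Apply Lemma 1, and apply the bound on $Y$ to $\phi_4$:
\[
\av{T-T_4-X-Y}\ge(1+\eta)\av{\bm p^2/2\mu_4}_{\phi_4}-a_X-a_Y .
\]
Insert this in Eq.~(\ref{split}) and use Lemma 2. The $S$-wave meson mass is concave in $g$, so it is at least the average $M_\cM$. The $P$-wave mass is at least $M_{1P}$. As $0<f<1$, Eq.~(\ref{thm2}) follows. \eop

\section{Mass bounds and stabilities}\label{results}

The theorems refer to the hadron masses of the model under study. To evaluate them we insert measured masses \cite{PDG}. For $N$, $\Delta$, $\Lambda$ and $\Xi$ these are 939, 1232, 1116 and 1318 MeV. The meson masses are in Table~\ref{inputs}, where $M_{1P}$ is the lightest observed $1^+$ mass, rounded down. Every bound below is obtained by substitution in the closed formulas above.

\begin{table}[b]
\caption{Meson masses in MeV.}\label{inputs}
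\begin{ruledtabular}
\begin{tabular}{lcccc}
&$n\bar c$&$s\bar c$&$n\bar b$&$s\bar b$\\ \hline
Pseudoscalar&1867&1968&5279&5367\\
Vector&2009&2112&5325&5415\\
$M_{1P}$&2410&2450&5720&5820
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The shift of the CMI spectrum}\label{shift}

Reference~\cite{ACL} regards the level spacings as more reliable than the overall position of the spectrum. Suppose accordingly that, on color singlets, $H_{\rm CMI}[\psi]$ equals the Hamiltonian of that work plus a constant $\delta$. By Eq.~(\ref{color}), this allows a common shift of its quark--quark mass parameters and another of its quark--antiquark ones.

Take $nnns\bar Q$ or $nnss\bar Q$, with $m_s\le2m_n$. Then $1/6\le t_i\le7/10$, so $\eta_i\ge\sqrt5/3$ and $f(\eta_i)>0.448$. We use the channels $N\bar D_s$ and $\Lambda\bar D$ for $nnns\bar c$, the channels $\Lambda\bar D_s$ and $\Xi\bar D$ for $nnss\bar c$, and their bottom analogs.

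The parameters of Ref.~\cite{ACL} give 934.4, 1116.4 and 1322.1 MeV for $N$, $\Lambda$ and $\Xi$. They give 1867.6, 1968.8, 5279.6 and 5366.4 MeV for the four pseudoscalars. Each difference on the left of Eq.~(\ref{thm1}) is therefore at most $\delta+5$ MeV. Since $\omega_i\ge482$ MeV for charm and $\omega_i\ge441$ MeV for bottom,
\begin{equation}
\delta\ge210\ {\rm MeV}\ \ (\bar c),\qquad \delta\ge192\ {\rm MeV}\ \ (\bar b).\label{delta}
\end{equation}

All six candidates then lie more than 130 MeV above threshold (Table~\ref{six}). For charm, the shift exceeds the 159--169 MeV produced by the largest rescaling of the mass parameters tried in Ref.~\cite{ACL}. The rest of this section makes no assumption about level spacings.

\begin{table}[t]
\caption{The six candidates of Ref.~\cite{ACL}, in MeV. The last two columns are lower bounds on the mass minus the $S$-wave threshold. Column I uses Eq.~(\ref{delta}). Column II holds for compact states under the assumptions of Sec.~\ref{strange}.}\label{six}
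\renewcommand\arraystretch{1.25}
\begin{ruledtabular}
\begin{tabular}{lcclcc}
Content&$I(J^P)$&CMI mass&Threshold&I&II\\ \hline
$nnns\bar c$&$\frac12(\frac12^-)$&2831&$N\bar D_s$ 2907&134&106\\
$nnns\bar b$&$\frac12(\frac12^-)$&6253&$NB_s$ 6306&139&151\\
$nnss\bar c$&$0(\frac12^-)$&3026&$\Lambda\bar D_s$ 3084&152&50\\
$nnss\bar b$&$0(\frac12^-)$&6455&$\Lambda B_s$ 6483&164&96\\
$nnss\bar c$&$0(\frac32^-)$&3216&$\Lambda\bar D_s^*$ 3228&198&73\\
$nnss\bar b$&$0(\frac32^-)$&6526&$\Lambda B_s^*$ 6531&187&142
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The $nnnn\bar Q$ and $ssss\bar Q$ states}

Let $J$ be the total spin of the five constituents, which is the hadron spin for $S$-wave states. Write $v=v_{nn}$ and $v'=v_{n\bar Q}$. The hyperfine matrices are given in Table IV of Ref.~\cite{ACL}. Five of them are the numbers reproduced in Table~\ref{nonstrange}. The other two, with $I=1$ and $J=\frac12,\frac32$, obey
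\begin{align*}
\begin{pmatrix}\frac83v+\frac83v'&8v'\\8v'&0\end{pmatrix}&\ge-8v',\\
\begin{pmatrix}8v-8v'&4\sqrt{10}\,v'\\4\sqrt{10}\,v'&\frac83v-\frac43v'\end{pmatrix}&\ge\frac83v-\frac{71}4v' .
\end{align*}

In every channel except $I(J)=1(\frac32)$, Eq.~(\ref{hyp}) holds with $X=Y=0$ and the $\cB,\cM$ of Table~\ref{nonstrange}. Equation~(\ref{eta2}) reduces to Eq.~(\ref{eta}), so $\eta\ge\sqrt3/2$ and
\begin{equation}
E\ge M_\cB+\tfrac12\,(M_\cM+M_{1P}).\label{half}
\end{equation}
This holds for every $V$ and every $W\ge0$, and it contains no quark mass. The two $ssss\bar Q$ channels have the same matrices as $I=2$. They obey Eq.~(\ref{half}) with the $\Omega$ baryon and the $s\bar Q$ mesons.

For $1(\frac32)$ we need $Y=\frac74v'$. Assume that the hyperfine force alone cannot bind $n\bar Q$, that is, $3W_{n\bar Q}\le\bm p^2/2\mu_4$. Appendix~\ref{gauss} verifies this for AL1. Then $a_Y=0$ and $\mu_4\gamma_Y=7/64$, so $\eta>3/4$ and $f>0.45$.

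Every compact nonstrange state thus lies at least 197 MeV above its $S$-wave threshold. For $1(\frac52)$ our gaps are 200 MeV (charm) and 197 MeV (bottom). The variational gaps in AL1 are 261 and 264 MeV \cite{Wang}.

\begin{table*}[t]
\caption{Lower bounds on compact $nnnn\bar Q$ masses, in MeV, with the lowest $S$-wave threshold and the lowest CMI mass of Ref.~\cite{ACL}. For bottom, replace $\bar D$ by $B$.}\label{nonstrange}
\renewcommand\arraystretch{1.3}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
&&&&\multicolumn{3}{c}{$nnnn\bar c$}&\multicolumn{3}{c}{$nnnn\bar b$}\\
$I(J)$&$H_{\rm hf}$&$\cB$&$\cM$&Threshold&CMI&Bound&Threshold&CMI&Bound\\ \hline
$0(\frac12)$&$-\frac{16}3v-\frac{40}3v'$&$(5N+\Delta)/6$&$(7\bar D+\bar D^*)/8$&2806&2870&3135&6218&6271&6490\\
$0(\frac32)$&$-\frac{16}3v+\frac{20}3v'$&$(5N+\Delta)/6$&$\bar D^*$&2948&3003&3197&6264&6313&6510\\
$1(\frac12)$&$\ge-8v'$&$(N+\Delta)/2$&$(5\bar D+3\bar D^*)/8$&2806&3032&3250&6218&6396&6593\\
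$1(\frac32)$&$\ge\frac83v-\frac{71}4v'$&$(N+2\Delta)/3$&$\bar D$&2948&3043&3245&6264&6441&6611\\
$1(\frac52)$&$8v+\frac{16}3v'$&$\Delta$&$\bar D^*$&3241&3249&3441&6557&6565&6754\\
$2(\frac12)$&$\frac{56}3v+\frac{32}3v'$&$\Delta$&$\bar D^*$&3241&3487&3441&6557&6780&6754\\
$2(\frac32)$&$\frac{56}3v-\frac{16}3v'$&$\Delta$&$(\bar D+\bar D^*)/2$&3099&3381&3406&6511&6746&6743
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{The $nnns\bar Q$, $nnss\bar Q$ and $nsss\bar Q$ states}\label{strange}

In the flavor triplet the hyperfine attraction exceeds that of the threshold. A strong enough hyperfine force would bind, so its size must be specified. We take the AL1 values \cite{AL1,RVV}, in GeV units:
\begin{gather}
m_{n,s,c,b}=0.315,\ 0.577,\ 1.836,\ 5.227,\nonumber\\
W_{ij}=\frac{2\kappa'\,e^{-r^2/R_{ij}^2}}{3\sqrt\pi\,m_im_jR_{ij}^3},\qquad\kappa'=1.8609,\label{AL1}\\
R_{ij}=1.6553\,\Big(\frac{2m_im_j}{m_i+m_j}\Big)^{-0.2204}.\nonumber
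\end{gather}
The central potentials $V_{qq}$ and $V_{q\bar Q}$ remain arbitrary.

Appendix~\ref{cs} proves Eq.~(\ref{hyp}) for the rows of Table~\ref{strangetab}, with
\begin{align}
X_1&=8v_{ns},&Y_1&=20v_{n\bar Q}-12.8v_{s\bar Q},\nonumber\\
X_2&=6v_{ns},&Y_2&=4v_{n\bar Q}.\label{XY}
\end{align}
Appendix~\ref{gauss} supplies the constants $a$ and $\gamma$, and Theorem 2 then gives the remaining columns.

\begin{table*}[t]
\caption{Lower bounds $E-M_\cB-M_\cM\ge f\omega-a$ for compact strange states, with $a=a_X+a_Y$. Energies are in MeV, and $\eta$ and $f$ are rounded down. The last two rows are the two blocks for $J=3/2$. They apply to $nnss$ with $I=0$, and also to $nnns$ with $I=1/2$, for which $\eta$ is larger.}\label{strangetab}
\renewcommand\arraystretch{1.3}
\begin{ruledtabular}
\begin{tabular}{lccccccccccc}
&&&&\multicolumn{4}{c}{$\bar Q=\bar c$}&\multicolumn{4}{c}{$\bar Q=\bar b$}\\
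Sector&$\cB\cM$&$X$&$Y$&$\eta$&$f$&$a$&$f\omega-a$&$\eta$&$f$&$a$&$f\omega-a$\\ \hline
$nnns$, $I=\frac12$&$N\bar D_s$&$X_1$&$Y_1$&0.73&0.441&106&106&0.91&0.519&84&151\\
$nnss$, $I=0,1$&$\Lambda\bar D_s$, $\Sigma\bar D_s$&$X_1$&$Y_1$&0.50&0.325&106&50&0.64&0.398&84&96\\
$nnns$, $I=\frac32$&$\Sigma\bar D$&0&$Y_2$&0.75&0.450&14&230&0.72&0.436&5&187\\
$nsss$&$\Xi\bar D_s$&0&$Y_1$&0.77&0.459&35&186&0.92&0.523&13&223\\ \hline
$J=\frac32$, flavor triplet&$\Lambda\bar D_s^*$, $N\bar D_s^*$&$X_2$&$Y_2$&0.83&0.486&67&97&0.85&0.494&58&142\\
$J=\frac32$, complement&$\Lambda\bar D_s$, $N\bar D_s$&0&$Y_1$&0.92&0.523&35&217&1.09&0.553&13&237
\end{tabular}
\end{ruledtabular}
\end{table*}

The least favorable case is $nnss\bar c$. In GeV$^{-1}$, it has $C_1=1.702$, $C_2=17.904$, $\gamma_Y=0.72$ and $1/\mu_4=2.278$. Hence $\eta>0.50$, and for $I=0$
\[
E-M_\Lambda-M_{D_s}\ge0.325\,\omega-106\ {\rm MeV}.
\]
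This bound, like the others in the first four rows, is positive for $\omega\ge330$ MeV. Together with the previous subsection, it proves the following statement, which uses no measured mass.

\stm{Theorem 3.} \textit{Take the masses and hyperfine potentials of Eq.~(\ref{AL1}). Take any central potentials, independent of the light flavors, for which the pseudoscalar $n\bar Q$ and $s\bar Q$ mesons have $\omega\ge330$ MeV. Then every compact $qqqq\bar c$ or $qqqq\bar b$ state lies strictly above the lightest baryon--meson threshold of the same flavor and isospin.}
\medskip

Appendix~\ref{gauss} shows that AL1 itself has $\omega>340$ MeV.

The two $J=3/2$ candidates of Ref.~\cite{ACL} were called stable with respect to the $S$-wave thresholds $\Lambda\bar D_s^*$ and $\Lambda B_s^*$. With the masses of Table~\ref{inputs}, the last two rows of Table~\ref{strangetab} exclude this too. The excess is at least $\min(97,217-144)=73$ MeV for charm and $\min(142,237-48)=142$ MeV for bottom.

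\subsection{Sharpness and uncertainties}

The coefficient in Eq.~(\ref{half}) is close to the best possible. Take equal light masses, $W=0$ and $V_{q\bar Q}=\frac12\mu_4\omega^2r^2$. Choose a harmonic $V_{qq}$ that gives the baryon the frequency $\omega\sqrt{1-t}$, with $t$ from Eq.~(\ref{eta}). The compact problem then has three vector modes of frequency $\omega\sqrt{1-t}$ and one of frequency $\omega\sqrt t$. Its ground state lies exactly
\[
\tfrac32\,\omega\,(\sqrt t+\sqrt{1-t}-1)
\]
above threshold. For $m_Q\to\infty$ this is $\frac34(\sqrt3-1)\,\omega<0.55\,\omega$.

The least certain input is $M_{1P}$. Equation~(\ref{H}) omits the spin-orbit force that mixes the two $1^+$ mesons, and only one of them is established for each bottom flavor. A change of $M_{1P}$ by 1 MeV moves any of our bounds by less than 0.56 MeV. Lowering all four inputs by 100 MeV leaves columns I and II of Table~\ref{six} positive.

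\section{Discussion and conclusion}\label{concl}

The CMI parameters of a $qqqq\bar Q$ pentaquark cannot equal those of ordinary hadrons. Whatever the potentials, the mismatch is at least about half of an orbital excitation of the heavy meson. This is several times the binding energy of any of the six proposed stable states. For compact states we have also bounded the full Hamiltonian, including flavor breaking and the finite antiquark mass. The absence of compact bound states, found numerically for one potential and nonstrange quarks in Ref.~\cite{Wang}, is thereby proved for all light flavors and a wide class of central potentials.

These results concern the nonrelativistic two-body Hamiltonian (\ref{H}) and are not theorems about QCD. Equation~(\ref{delta}) assumes the CMI level spacings, while Theorems 2 and 3 assume spatial symmetry. We do not exclude loosely bound baryon--meson molecules, for which the unrestricted calculation of Ref.~\cite{RVV} remains complementary evidence. Under the conditions of Theorem 3, any bound pentaquark must owe its binding to components without full spatial symmetry. Compact states should be sought above threshold, for instance above 3.01 GeV for $nnns\bar c$ and above 6.45 GeV for $nnns\bar b$.

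\appendix

\section{Color-spin inequalities}\label{cs}

Write $v=v_{ns}$, $d_1=v_{nn}-v_{ns}$, $d_2=v_{ns}-v_{ss}$ and $d_3=v_{n\bar Q}-v_{s\bar Q}$. We use only the pointwise conditions
\begin{equation}
0\le d_2\le d_1,\qquad d_2\le v,\qquad d_3\ge0,\qquad v_{s\bar Q}\ge0.\label{cone}
\end{equation}
The light and heavy parts of Eq.~(\ref{hf}) are
\[
H_q=vO_4+d_1O_{nn}-d_2O_{ss},\qquad H_Q=v_{s\bar Q}O_Q+d_3O_{n\bar Q},
\]
where $O_4=O_{nn}+O_{ns}+O_{ss}$ and $O_Q=O_{n\bar Q}+O_{s\bar Q}$. Let $\mathcal P_3$ project on the flavor triplet.

\subsection{The light part}

For $k$ antisymmetrized quarks of spin $S$, the standard Casimir formula \cite{Aerts} is
\[
O=k(k-10)+\tfrac43S(S+1)+2C_{\rm color}+4C_{\rm flavor},
\]
with $C=4/3$ for a triplet. The allowed color-triplet states of four quarks have
\[
\begin{array}{c|cccc}
\text{flavor}&\bm3&\bar{\bm6}&\bm{15}&\bm{15}'\\ \hline
S&0,\ 1&1&0,\ 1,\ 2&1\\
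O_4&-16,\ -\frac{40}3&-\frac{16}3&0,\ \frac83,\ 8&\frac{56}3
\end{array}
\]
Three quarks have $O\ge-8$ in a flavor octet and $O=8$ or 10 in a decuplet. An isoscalar $nn$ pair has $O=-8$ for spin 0 and $-\frac43$ for spin 1. A flavor-symmetric pair has $O=4$ for spin 0 and $\frac83$ for spin 1.

Four sectors follow directly:
\begin{align*}
nnns,\ I=\tfrac12:&\quad H_q-\epsilon_N\ge v(O_4+8),\\
nnns,\ I=\tfrac32:&\quad H_q\ge8d_1\ge\epsilon_\Sigma,\\
nnss,\ I=1:&\quad H_q-\epsilon_\Sigma\ge\tfrac83v-4d_2\ge-X_1,\\
nsss:&\quad H_q\ge-10d_2\ge\epsilon_\Xi .
\end{align*}
We used that the second and fourth contain only $\bm{15}$ and $\bm{15}'$, and that the third contains no triplet. Moreover, $O_4+8\ge-8$ always. For $J=3/2$ we have $S\ge1$, so $O_4+8\ge-6\mathcal P_3$.

For $nnss$ with $I=0$,
\[
H_q-\epsilon_\Lambda\ge v(O_4+8)+d_2(O_{nn}+8-O_{ss}).
\]
The right side is linear in $d_2\in[0,v]$, and the endpoint $d_2=0$ has just been treated. At $d_2=v$ it equals $vZ$, with $Z=O_4+O_{nn}-O_{ss}+16$.

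Use the basis in which the $nn$ pair has spin 0 or 1. The $ss$ pair has spin 1, except in the first state with $S=0$. In the first state $\av{O_{ns}}=0$, and the eigenvalues above then fix $O_4$ up to a phase:
\begin{align*}
S=0:&\ \ O_4=\begin{pmatrix}-4&4\sqrt3\\4\sqrt3&-12\end{pmatrix},& Z&=\begin{pmatrix}0&4\sqrt3\\4\sqrt3&0\end{pmatrix},\\
S=1:&\ \ O_4=\begin{pmatrix}-\frac{16}3&8\\8&-\frac{16}3\end{pmatrix},& Z&=\begin{pmatrix}0&8\\8&\frac{20}3\end{pmatrix}.
\end{align*}
For $S=2$, $Z=20$. For $S=1$,
\[
\mathcal P_3=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad Z+6\mathcal P_3=\begin{pmatrix}3&5\\5&\frac{29}3\end{pmatrix}>0.
\]
Thus $H_q\ge\epsilon_\cB-X_1$ for $nnns$ with $I=\frac12$ and $nnss$ with $I=0$. When $J=3/2$, both sectors obey $H_q\ge\epsilon_\cB-X_2\mathcal P_3$.

\subsection{The heavy part}

Let $\Pi_i^c$ and $\Pi_i^\sigma$ project the pair $(i5)$ on its color singlet and its spin singlet, and put $\Pi_i=\Pi_i^c\Pi_i^\sigma$. Then
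\[
-\lambda_i\!\cdot\!\lambda_5\,\sigma_i\!\cdot\!\sigma_5=-\tfrac23+6\Pi_i^c+\tfrac83\Pi_i^\sigma-24\Pi_i .
\]
Let $\mathcal N$ be the sum of the $\Pi_i$, and $\mathcal N_n$ the sum over the nonstrange quarks, of which there are at most three. Equation~(\ref{color}) gives $\sum_i\Pi_i^c=4/3$. Since $\Pi_i^c,\Pi_i^\sigma\ge\Pi_i$,
\begin{equation}
O_Q\ge\tfrac{16}3-\tfrac{64}3\mathcal N,\qquad O_{n\bar Q}\ge-2-\tfrac{46}3\mathcal N_n .\label{OQ}
\end{equation}

To bound $\mathcal N$, let $\Gamma_a^\dagger=6^{-1/2}\sum_\nu q^\dagger_{a\nu}\bar Q^\dagger_\nu$, where $a$ is a flavor and $\nu$ runs over the six color-spin states. Then $\mathcal N=\sum_a\Gamma_a^\dagger\Gamma_a$. Its nonzero eigenvalues are those of the matrix
\[
\Gamma_a\Gamma_b^\dagger=\delta_{ab}-\tfrac16\sum_\nu q^\dagger_{b\nu}q_{a\nu}
\]
on three-quark states. The last sum exchanges the added flavor with the flavor of each of the three quarks. Its eigenvalue is the column index minus the row index of the box added to the flavor Young diagram \cite{Jucys}. This is at least $-2$, and at least $-1$ if the diagram has no third row. Hence $\mathcal N\le4/3$ always, and $\mathcal N\le7/6$ outside the triplet. Restricting $a$ to $u,d$ gives $\mathcal N_n\le7/6$.

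In all three strange systems, therefore,
\[
H_Q\ge-\tfrac{208}9v_{s\bar Q}-\tfrac{179}9d_3\ge-16v_{s\bar Q}-Y_1 .
\]
For $nnns$ with $I=3/2$ there is no triplet, so
\[
H_Q\ge-\tfrac{176}9v_{s\bar Q}-\tfrac{179}9d_3\ge-16v_{n\bar Q}-Y_2 .
\]

Finally, let $J=3/2$. After $\Pi_i$ acts, the other three quarks form a color singlet of spin $3/2$, hence a flavor decuplet. Since $\bm{10}\otimes\bm3$ contains no triplet, $\Pi_i\mathcal P_3=0$. Both $\mathcal N$ and $\mathcal N_n$ are then at most $\frac76(1-\mathcal P_3)$, and Eq.~(\ref{OQ}) gives
\[
H_Q\ge(\tfrac{16}3v_{s\bar Q}-Y_2)\mathcal P_3-(16v_{s\bar Q}+Y_1)(1-\mathcal P_3).
\]
Adding the light and heavy parts proves Eq.~(\ref{hyp}) for Table~\ref{strangetab}.

\section{Estimates for the AL1 potentials}\label{gauss}

Equation~(\ref{AL1}) gives the following heights (MeV) and squared ranges (GeV$^{-2}$):
\[
\begin{array}{c|cc||c|cc}
&W(0)&R^2&&W(0)&R^2\\ \hline
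nn&724.6&4.559&n\bar c&177.05&3.602\\
ns&469.0&4.070&s\bar c&133.67&2.902\\
ss&322.2&3.492&n\bar b&66.43&3.447\\
&&&s\bar b&52.49&2.694
\end{array}
\]
The ordering of the heights and ranges gives all of Eq.~(\ref{cone}) except $d_2\le d_1$. For that, $e^x\ge1+x$ yields
\[
\frac{W_{nn}+W_{ss}}{W_{ns}}\ge1.54\,e^{0.026r^2}+0.68\,e^{-0.041r^2}>2 .
\]

For $\ell\ge1$, the operator $-d^2/dx^2-\ell(\ell+1)\cosh^{-2}x$ on the half line has the positive solution $\sinh x/\cosh^\ell x$ at energy $-(\ell-1)^2$. With a Dirichlet condition at the origin, this energy is a lower bound. Since $e^{-x^2}\le\cosh^{-2}x$, we obtain in three dimensions
\begin{equation}
e^{-r^2/R^2}\le\frac{(\ell-1)^2+R^2\bm p^2}{\ell(\ell+1)} .\label{PT}
\end{equation}
The choice $\ell=1$ shows that $3W_{n\bar Q}\le\bm p^2/2\mu_4$, because $3\mu_4W(0)R^2$ is 0.51 for charm and 0.20 for bottom.

The choice $\ell=5/3$ gives $a=A/10$ and $\gamma=0.45AR^2$ for a Gaussian of height $A$. This covers $X_1$, $X_2$ and $Y_2$. For $Y_1$ we first use convexity:
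\[
Ae^{-pr^2}-Be^{-qr^2}\le(A-B)\exp\Big(-\frac{Ap-Bq}{A-B}\,r^2\Big)
\]
for $A>B>0$. The resulting Gaussian has height 343.1 MeV and $R^2=4.65$ GeV$^{-2}$ for charm, and 123.2 MeV and 4.83 GeV$^{-2}$ for bottom. Rounding upward gives the constants used in Table~\ref{strangetab}:
\[
\begin{array}{c|cccccc}
&X_1&X_2&Y_1^{\bar c}&Y_1^{\bar b}&Y_2^{\bar c}&Y_2^{\bar b}\\ \hline
a\ ({\rm MeV})&71&53&35&13&14&5\\
\gamma\ ({\rm GeV}^{-1})&1.29&0.97&0.72&0.27&0.22&0.08
\end{array}
\]

It remains to bound $\omega$ in AL1. Let $y_S$ and $y_P$ be the positive reduced radial ground states of a confining potential. Their Wronskian $y_P'y_S-y_Py_S'$ vanishes at zero and at infinity. Its derivative, $[2/r^2-2\mu(E_P-E_S)]y_Sy_P$, changes sign once, from positive to negative. Hence $y_P/y_S$ increases, and a nondecreasing function has at least as large a mean in the $P$ wave as in the $S$ wave. By the Feynman--Hellmann theorem, adding such a function to the potential cannot reduce $E_P-E_S$.

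In GeV units, the AL1 pseudoscalar potential is $U=0.1653\,r-0.5069/r-3W+{\rm const}$. It satisfies $U'\ge C/r$ with $C=2\sqrt{0.1653\times0.5069}>0.578$. Its splitting is therefore at least that of $C\ln r$, which exceeds $0.59\,C$ for every reduced mass \cite{QR}. Thus $\omega>340$ MeV.

\end{document}
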